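\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\tz}{\tilde z}

\begin{document}

\title{Global accelerated convergence rates for monotone inclusions without a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far a strongly monotone inclusion can be accelerated when its operator is nonlinear, is not a gradient, and is known only through its values. Suppose that the Jacobians have their numerical ranges in a convex set $\Omega$ of the right half-plane, and let $\gamma$ be the value at the origin of the Green function of $\Omega$. For affine equations the optimal complexity is known to be $\gamma^{-1}\log(1/\varepsilon)$. We show that this complexity is attained globally for nonlinear operators: up to an absolute constant for sectors and rectangles, and up to a subpolynomial factor for every convex $\Omega$. In particular, $\mu$-strongly monotone and $L$-Lipschitz operators have complexity $\Theta((L/\mu)^{m/(2m-2)}\log(1/\varepsilon))$ if they are $m$-cyclically monotone, and $\Theta((\sqrt{L/\mu}+\sqrt{L\ell}/\mu)\log(1/\varepsilon))$ if the skew parts of their Jacobians have norm at most $\ell$. We first study a hybrid proximal extragradient (HPE) framework whose metric acts on all past steps. The complexity bounds then follow by nesting instances of this framework.
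\end{abstract}

\section{Introduction}\label{sec:int}

We consider the monotone inclusion
\begin{equation}\label{eq:prob}
 0\in F(z)+\partial h(z),
\end{equation}
where $F:\R^d\to\R^d$ is $L$-Lipschitz and $\mu$-strongly monotone, and $h$ is a proper closed convex function with a computable proximal mapping. This format includes variational inequalities and Nash equilibrium problems. Extragradient type methods reduce the distance to the solution $z^*$ by a factor $\varepsilon$ with $\bigO((L/\mu)\log(1/\varepsilon))$ evaluations of $F$. If $F$ is a gradient, accelerated methods need only $\bigO(\sqrt{L/\mu}\log(1/\varepsilon))$ evaluations \cite{Nes}. Both bounds are optimal. This paper is about the operators that lie between the two cases.

The \emph{numerical range} of a real matrix $J$ is $W(J):=\{x^*Jx\;|\;x\in\C^d,\ \|x\|=1\}$. Its real and imaginary parts measure the symmetric and skew parts of $J$. A \emph{shape} is a compact convex set $\Omega\subset\C$, symmetric about the real axis, such that
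\[
 \mu:=\min_{w\in\Omega}\re w>0,\qquad L:=\max_{w\in\Omega}|w|\ge2\mu .
\]
Let $\mathcal F(\Omega)$ be the class of Lipschitz operators $F$, in any dimension, with $W(F'(z))\subset\Omega$ for almost every $z$. Let $\N(\Omega,\varepsilon)$ be the least number of evaluations of $F$ with which a deterministic method, given $z_0$ and access to the proximal mappings of $h$, finds $z$ such that $\|z-z^*\|\le\varepsilon\|z_0-z^*\|$ for every $F\in\mathcal F(\Omega)$ and every $h$.

For affine $F$ and $h=0$, the best convergence factor per evaluation is $e^{-\gamma}$, where $\gamma=\gamma(\Omega)$ is the value at $0$ of the Green function of $\C\setminus\Omega$ with pole at infinity; see \cite{Eie,Bec}. Azizian, Scieur, Mitliagkas, Lacoste-Julien and Gidel \cite{Azi} brought this point of view to smooth games, working with eigenvalues, and found a continuum of rates between $\sqrt{L/\mu}$ and $L/\mu$. Their guarantees hold for affine operators, or locally near a solution. The problem we address is whether these rates hold \emph{globally for nonlinear operators}. There is reason for doubt: global proofs of acceleration use an objective function, and here there is none.

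For normal Jacobians, the numerical range is the convex hull of the eigenvalues. In general eigenvalues alone cannot give dimension-free bounds. For example, when $\Omega$ is a disc, the hard matrices in Proposition~\ref{pr:low} below have a single eigenvalue.
\\[2mm]
{\bf Some shapes and their known rates.}
\begin{itemize}
\item For $\Omega=[\mu,L]$, the operator is a gradient and the affine rate is attained globally, up to a constant, by Nesterov's method \cite{Nes}.
\item For the half-disc $\{\re w\ge\mu,\ |w|\le L\}$, the bound $L/\mu$ is attained globally and cannot be improved \cite{Azi}.
\item For ellipses, momentum is optimal for affine operators and is locally accelerated for nonlinear ones \cite{Azi}. A similar analysis for other spectra is in \cite{Kim}.
\item Sectors $|\arg w|\le\theta$ arise from angle-bounded and $m$-cyclically monotone operators \cite{Asp,BH}. For $0<\theta<\pi/2$, we know of no global bound better than $L/\mu$.
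\item Thin rectangles describe operators that are close to gradients. The global accelerated bounds that we know use more structure. Either $F$ is given as a gradient plus a remainder, with separate oracles \cite{CLO,JST,Ngu}, or it is made of the partial gradients of the payoffs of two players \cite{HM,WL,KG}.
\end{itemize}
{\bf Contributions of the paper.}
For $\theta\in[0,\pi/2]$ and $0\le\ell\le L$, define the \emph{wedge}
\begin{equation}\label{eq:wedge}
 \Omega(\mu,L,\ell,\theta):=\{w\in\C\;|\;\re w\ge\mu,\ |w|\le L,\ |\im w|\cos\theta-(\re w-\mu)\sin\theta\le\ell\}
\end{equation}
and the exponent $p(\theta):=2-2\theta/\pi\in[1,2]$. We prove that, for wedges,
\begin{equation}\label{eq:main1}
 \N(\Omega,\varepsilon)=\Theta\left(\frac{\bar\ell}{\mu}\Big(\frac{L}{\bar\ell}\Big)^{1/p(\theta)}\log\frac1\varepsilon\right),\qquad \bar\ell:=\max\{\mu,\ell\},
\end{equation}
with absolute constants. For an arbitrary shape, we prove that
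\begin{equation}\label{eq:main2}
 \frac{1}{\gamma}\log\frac1\varepsilon\;\le\;\N(\Omega,\varepsilon)\;\le\;e^{\bigO(\sqrt{\log(L/\mu)})}\,\frac1\gamma\log\frac1\varepsilon .
\end{equation}
Hence nonlinearity never changes the exponent of the complexity. The lower bounds are classical in substance, and we include a proof for completeness. The contribution lies in the upper bounds. As far as we know, they are the first global accelerated bounds for these classes that use only values of $F$. We do not know whether the subpolynomial factor in \eqref{eq:main2} can be removed for every shape.
\\[2mm]
{\bf HPE type frameworks.}
The HPE method is due to Solodov and Svaiter \cite{SS}, and its complexity was studied by Monteiro and Svaiter \cite{MS}. A variable metric version is due to Gon\c calves, Alves and Melo \cite{GAM}. There the extragradient step is written as $M_k(z_{k-1}-z_k)\in T(\tz_k)$, and the error condition carries a slack $\eta_k$ from one iteration to the next, so that it has to hold only cumulatively. We use an HPE step and error condition of a similar form, but let the metric act on all previous steps through a convolution, and we analyze a whole run at once. What replaces the objective function is an integral over a harmonic surface spanned by the iterates (Lemma~\ref{lm:iqc}).

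Several other ideas are borrowed. The convolution weights are those of a discretized fractional derivative \cite{Lub}, and they come from a conformal map, as in semi-iterative methods \cite{Eie}. The analysis follows the multiplier method of Zames and Falb \cite{ZF,MR}, which has been applied to optimization and games in \cite{LRP,ZBLG}. Writing $|\partial_s|$ as the normal derivative of a harmonic extension is classical; see \cite{CS}. The warm start of the subproblems is in the spirit of \cite{Pop}. Nested proximal steps and recursive regularization are used as in \cite{LMH,All}.
\\[2mm]
{\bf Outline of the paper.}
Subsection~\ref{sec:bas} fixes notation and recalls standard facts. Section~\ref{sec:fw} states the HPE framework with memory and its ergodic rate, which is proved in Appendix~\ref{sec:app}. Subsection~\ref{sec:meth} presents the nested method and the two main theorems, and Subsection~\ref{sec:proof} proves them.

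\subsection{Basic results and notation}\label{sec:bas}

The letters $C,c$ denote positive absolute constants that may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The next two propositions collect standard facts; for the second, see \cite{Ran}.

\begin{proposition}\label{pr:basic}
Let $T:\R^d\to\R^d$ be Lipschitz, and let $W(T'(z))$ lie in a closed convex set $S\subset\C$ for almost every $z$. Then the mollifications of $T$ have the same property at every point. If $\re w\ge\nu\ge0$ on $S$, then $\inner{T(z)-T(z')}{z-z'}\ge\nu\|z-z'\|^2$; for $\nu>0$, $T$ is then a bijection whose inverse is $\nu^{-1}$-Lipschitz. If $|w|\le L$ on $S$, then $T$ is $2L$-Lipschitz.
\end{proposition}

\begin{proposition}\label{pr:green}
Let $\Omega$ be a shape. There is a conformal map $\Phi(\zeta)=\sum_{j\ge-1}\phi_j\zeta^j$ of the unit disc onto $(\C\cup\{\infty\})\setminus\Omega$, with real coefficients and $\phi_{-1}>0$. Its boundary values lie in $\Omega$. The Green function $V$, defined by $V(\Phi(\zeta))=-\log|\zeta|$ and $V=0$ on $\Omega$, is continuous and subharmonic on $\C$. It is bounded above by the Green function of any segment contained in $\Omega$. The Green function of $[-1,1]$ is $\log|w+\sqrt{w^2-1}|$.
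\end{proposition}

Thus $\gamma=V(0)$. Note also that $\mu\in\Omega$, by symmetry and convexity.

\section{An HPE framework with memory}\label{sec:fw}

In this section we consider the equation $G(z)=0$, with solution $z^*$, under the following condition.

\begin{assumption}\label{ass:G}
The operator $G:\R^d\to\R^d$ is Lipschitz, and there are $\nu>0$, $\theta\in[0,\pi/2]$ and $\kappa\ge0$ such that, for almost every $z$ and every $w\in W(G'(z))$,
\[
 \re w\ge\nu,\qquad |\im w|\cos\theta-\re w\,\sin\theta\le\kappa .
\]
\end{assumption}

The Lipschitz constant of $G$ will not enter any estimate. Given $\lambda\ge\nu$ and $K\ge240^2$, set
\begin{equation}\label{eq:par}
 p:=p(\theta),\qquad \alpha:=\Big(\frac{\nu}{K\lambda}\Big)^{1/p}\le\frac1{240},\qquad N:=\lceil K/\alpha\rceil .
\end{equation}
Define real numbers $\psi_j$, $M_j$ and $\chi_k$ by
\begin{gather}
 \psi(q)=\sum_{j\ge0}\psi_jq^j:=\left(\frac{1-\frac{1-\alpha}{1+\alpha}\,q}{1-\frac{239}{241}\,q}\right)^{p},\qquad M_j:=\lambda(\psi_0+\dots+\psi_j),\label{eq:psi}\\
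 \chi_k:=\max\{0,\min\{k/N,\,1,\,3-k/N\}\}\qquad(k\in\Z),\nonumber
\end{gather}
where the branch is the one with $\psi_0=1$.

\medskip
\noindent
\fbox{\begin{minipage}{0.96\textwidth}
{\bf An HPE framework with memory (M-HPE)}
\begin{itemize}
\item[(0)] Let $z_0\in\R^d$, $b=G(z_0)$ and $\sigma\in(0,1)$ be given. Set $r_0=0$, $\eta_0=0$ and $k=1$.
\item[(1)] Find $(z_k,\tz_k,\eta_k)\in\R^d\times\R^d\times\R_+$ such that
\begin{gather}
 r_k:=\sum_{j=1}^kM_{k-j}(z_{j-1}-z_j)=G(\tz_k)-(1-\chi_k)b,\label{eq:hpe1}\\
 \lambda^2\|z_k-\tz_k\|^2+\eta_k\le\sigma^2\|r_k-r_{k-1}\|^2+\eta_{k-1}.\label{eq:hpe2}
\end{gather}
\item[(2)] If $k<2N$, set $k\leftarrow k+1$ and go to step (1). Otherwise return $\tz^a:=N^{-1}\sum_{k=N+1}^{2N}\tz_k$.
\end{itemize}
{\bf end}
\end{minipage}}

\medskip
\noindent
{\bf Remarks.}
1) If $M_j$ were zero for $j\ge1$ and $\chi_k\equiv1$, then \eqref{eq:hpe1} would be the extragradient step of \cite{GAM} with metric $\lambda I$. The term $(1-\chi_k)b$ switches the problem on gradually.
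2) Since $M_0=\lambda$, we have $r_k=\lambda(c_k-z_k)$, where
\begin{equation}\label{eq:ck}
 c_k:=z_{k-1}+\lambda^{-1}\sum_{j=1}^{k-1}M_{k-j}(z_{j-1}-z_j)
\end{equation}
is known at the start of iteration $k$. So step (1) asks for an approximate solution $\tz_k$ of the proximal equation
\begin{equation}\label{eq:sub}
 G(z)-(1-\chi_k)b+\lambda(z-c_k)=0 .
\end{equation}
It then sets $z_k=c_k-r_k/\lambda$. The residual of \eqref{eq:sub} at $\tz_k$ is $\lambda(\tz_k-z_k)$.
3) The framework can be read as a discretization of an evolution equation of order $p$ in time. The cases $p=1$ and $p=2$ correspond to the proximal point method and to momentum.

\begin{theorem}[Ergodic convergence rate of the M-HPE framework]\label{th:fw}
There are absolute constants $\sigma\in(0,1)$ and $C_0$ with the following property. If Assumption~\ref{ass:G} holds with $\kappa\le\sigma\nu/K$, then the output of the M-HPE framework satisfies
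\[
 \|\tz^a-z^*\|\le\frac{C_0}{\sqrt K}\,\frac{\|G(z_0)\|}{\nu}.
\]
\end{theorem}

\noindent
{\bf Remark.} The number of iterations is $2N\le4K^2(\lambda/\nu)^{1/p}$. For fixed $K$, this should be compared with the order $\lambda/\nu$ of the proximal point method.

\section{A nested HPE method}\label{sec:nest}

Subsection~\ref{sec:meth} states the method and the main results, Theorems~\ref{th:wedge} and~\ref{th:all}. Subsection~\ref{sec:proof} derives them from Theorem~\ref{th:fw}.

\subsection{The method and its complexity}\label{sec:meth}

Let $\Omega$ be a shape and $F\in\mathcal F(\Omega)$. The method uses the following description of $\Omega$.

\begin{assumption}\label{ass:lev}
We are given numbers $\mu=\rho_0\le\rho_1\le\dots\le\rho_n$ with $\rho_n\ge L/2$, and angles $\theta_0,\dots,\theta_{n-1}\in[0,\pi/2]$, such that
\[
 |\im w|\cos\theta_j-(\re w-\mu)\sin\theta_j\le\rho_j\qquad\forall w\in\Omega,\quad j=0,\dots,n-1 .
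\]
\end{assumption}

With $\sigma$ and $C_0$ as in Theorem~\ref{th:fw}, fix absolute constants $\delta$, $K\ge240^2$ and $n_0\in\mathbb N$ such that
\begin{equation}\label{eq:const}
 \delta=\min\{\sigma/4,\,1/31\},\qquad C_0/\sqrt K\le\delta/256,\qquad 24\,(8/9)^{(n_0-1)/2}\le\delta .
\end{equation}
Set $\nu_{-1}:=\mu$, $\theta_{-1}:=\pi/2$ and $\nu_j:=K\rho_j/\sigma$ for $0\le j\le n$. For a \emph{level} $\nu\ge\mu$ and $a\in\R^d$, let
\[
 F_{\nu,a}(z):=F(z)+(\nu-\mu)z-a,\qquad G_{\nu,a}:=F_{\nu,a}+\partial h .
\]
The procedure below starts from a point $x$ and returns a pair $(z,v)$ with $v\in G_{\nu,a}(z)$.

\medskip
\noindent
\fbox{\begin{minipage}{0.96\textwidth}
{\bf Nested HPE procedure $\mathcal S(\nu,a,x)$}
\begin{itemize}
\item[(0)] If $\nu\ge\nu_n$, set $x_0=x$, $\tau=1/(9\nu)$ and $x_i=\prox_{\tau h}(x_{i-1}-\tau F_{\nu,a}(x_{i-1}))$ for $1\le i\le n_0$. Return $z=x_{n_0}$ and $v=(x_{n_0-1}-z)/\tau+F_{\nu,a}(z)-F_{\nu,a}(x_{n_0-1})$.

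Otherwise, let $j\ge-1$ satisfy $\nu_j\le\nu<\nu_{j+1}$, and set $\lambda=\nu_{j+1}$ and $\theta=\theta_j$.
\item[(1)] Compute $(z_0,v')=\mathcal S(16\nu,\,a+15\nu x,\,x)$ and set $b=v'-15\nu(z_0-x)$.
\item[(2)] With the parameters \eqref{eq:par} and $r_0=0$, compute for $k=1,\dots,2N$ the point $c_k$ in \eqref{eq:ck} and
\begin{gather*}
 (\tz_k,v_k)=\mathcal S\big(\nu+\lambda,\;a+(1-\chi_k)b+\lambda c_k,\;c_k-r_{k-1}/\lambda\big),\\
 r_k=v_k-\lambda(\tz_k-c_k),\qquad z_k=c_k-r_k/\lambda .
\end{gather*}
Set $x'=N^{-1}\sum_{k=N+1}^{2N}\tz_k$.
\item[(3)] Compute $(z,v'')=\mathcal S(16\nu,\,a+15\nu x',\,x')$. Return $z$ and $v=v''-15\nu(z-x')$.
\end{itemize}
{\bf end}
\end{minipage}}

\medskip
\noindent
{\bf Remarks.}
1) The \emph{nested HPE method} for \eqref{eq:prob} calls $\mathcal S(\mu,0,\cdot)$ repeatedly, each time from the last point returned.
2) Every recursive call at least doubles the level, so the recursion is finite.
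3) Only step (0) uses $F$ and $h$, and it makes fewer proximal calls than evaluations of $F$. We count evaluations only, and we have not tried to optimize the constants.

\begin{theorem}[Optimal complexity for wedges]\label{th:wedge}
Let $L\ge2\mu>0$, $0\le\ell\le L$, $\theta\in[0,\pi/2]$ and $\bar\ell=\max\{\mu,\ell\}$. For $\Omega=\Omega(\mu,L,\ell,\theta)$ and $0<\varepsilon\le1/2$,
\[
 \N(\Omega,\varepsilon)\asymp\frac{\bar\ell}{\mu}\Big(\frac L{\bar\ell}\Big)^{1/p(\theta)}\log\frac1\varepsilon .
\]
The upper bound is attained by the nested HPE method. The lower bound holds already for $h=0$ and affine $L$-Lipschitz operators.
\end{theorem}

\noindent
{\bf Remarks.}
1) Take $\theta=0$. The class of $\mu$-strongly monotone, $L$-Lipschitz operators with $\|F'-F'^{\top}\|\le2\ell$ has complexity
\[
 \Theta\Big(\big(\sqrt{L/\mu}+\sqrt{L\ell}/\mu\big)\log(1/\varepsilon)\Big).
\]
So full acceleration persists as long as $\ell\lesssim\mu$. For saddle functions with equal parameters in the two blocks and coupling constant $\ell\le L$, this is the upper bound of \cite{WL}, without its additional logarithmic factors. Here no game structure is needed.

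2) Recall that $F$ is $m$-cyclically monotone if $\sum_{i=1}^m\inner{F(x_i)}{x_i-x_{i+1}}\ge0$ whenever $x_{m+1}=x_1$. This property passes to the Jacobians, and a matrix has it if and only if its numerical range lies in $|\arg w|\le\pi/m$ \cite{Asp}. Apply the upper bound with $(\ell,\theta)=(\mu,\pi/m)$ and the lower bound with $(\ell,\theta)=(0,\pi/m)$. It follows that $\mu$-strongly monotone, $L$-Lipschitz, $m$-cyclically monotone operators have complexity
\[
 \Theta\big((L/\mu)^{m/(2m-2)}\log(1/\varepsilon)\big).
\]
The exponent is $1$ for $m=2$, is $3/4$ for $m=3$, and tends to $1/2$.

3) Consider an ellipse with leftmost point $\mu$, real semi-axis $A\ge\mu$ and imaginary semi-axis $B\le A$. Its points satisfy $(\im w)^2\le2B^2(\re w-\mu)/A$. It therefore lies in the wedge with $\sin\theta=1/\log(L/\mu)$ and $\ell=\min\{L,B^2\log(L/\mu)/(2A)\}$. Since $1/p(\theta)\le1/2+\theta/\pi$, we get
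\[
 \N(\Omega,\varepsilon)\lesssim\Big(\sqrt{L/\mu}+(B/\mu)\sqrt{\log(L/\mu)}\Big)\log(1/\varepsilon).
\]
The local complexity of momentum \cite{Azi} is of order $(\sqrt{L/\mu}+B/\mu)\log(1/\varepsilon)$.

\begin{theorem}[Near-optimal complexity for every shape]\label{th:all}
For every shape $\Omega$ and $0<\varepsilon\le1/2$,
\[
 \frac1{\gamma(\Omega)}\log\frac1\varepsilon\;\le\;\N(\Omega,\varepsilon)\;\le\;\frac{e^{C\sqrt{\log(L/\mu)}}}{\gamma(\Omega)}\log\frac1\varepsilon .
\]
The upper bound is attained by the nested HPE method.
\end{theorem}

\noindent
{\bf Remark.} Lemma~\ref{lm:green} below gives $1/\gamma\gtrsim\sqrt{L/\mu}$. Hence the upper bound is $\gamma^{-1-o(1)}\log(1/\varepsilon)$ as $\gamma\to0$, uniformly over all shapes.

\subsection{Proof of Theorems \ref{th:wedge} and \ref{th:all}}\label{sec:proof}

We first show that step (2) is an instance of the M-HPE framework, and deduce the accuracy of $\mathcal S$. Let $z_{\nu,a}$ denote the zero of $G_{\nu,a}$.

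\begin{proposition}\label{pr:acc}
Suppose that Assumption~\ref{ass:lev} holds and that $h$ is differentiable with Lipschitz gradient. Then the output $(z,v)$ of $\mathcal S(\nu,a,x)$ satisfies
\begin{equation}\label{eq:acc}
 v=G_{\nu,a}(z),\qquad \|v\|\le\delta\nu\|x-z_{\nu,a}\| .
\end{equation}
\end{proposition}

\begin{proof}
Write $G=G_{\nu,a}$ and $z^*=z_{\nu,a}$. The identity $v=G(z)$ follows from the definitions. We prove the inequality by induction on the depth of the recursion.

If $\nu\ge\nu_n$, then $\nu\ge L$, so $F_{\nu,a}$ is $\nu$-strongly monotone and $3\nu$-Lipschitz. The map in step (0) is therefore a contraction with factor $\sqrt{8/9}$ and fixed point $z^*$. By \eqref{eq:const},
\[
 \|v\|\le12\nu\|x_{n_0}-x_{n_0-1}\|\le24\nu(8/9)^{(n_0-1)/2}\|x-z^*\|\le\delta\nu\|x-z^*\| .
\]

Now let $\nu<\nu_n$. The call in step (1) concerns the operator $G+15\nu(\cdot-x)$. Its zero $\bar x$ satisfies $\|\bar x-x\|\le\|x-z^*\|$, by monotonicity of $G$. The induction hypothesis gives $\|v'\|\le16\delta\nu\|x-z^*\|$, and so $\|z_0-\bar x\|\le\delta\|x-z^*\|$. Hence
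\begin{equation}\label{eq:res}
 \|b\|\le\big(16\delta+15(1+\delta)\big)\nu\|x-z^*\|\le16\nu\|x-z^*\| .
\end{equation}
The same argument applied to step (3) gives $\|v\|\le16\nu\|x'-z^*\|$.

Consider step (2). Its $k$th call concerns the operator in \eqref{eq:sub}, which is $(\nu+\lambda)$-strongly monotone. Condition \eqref{eq:hpe1} holds by construction, and $v_k=\lambda(\tz_k-z_k)$. The zero of \eqref{eq:sub} is within $\|v_k\|/(\nu+\lambda)$ of $\tz_k$, and the starting point satisfies
\[
 (c_k-r_{k-1}/\lambda)-\tz_k=(r_k-r_{k-1}-v_k)/\lambda .
\]
As $\nu+\lambda\le2\lambda$, the induction hypothesis yields $\|v_k\|\le2\delta\|r_k-r_{k-1}\|+3\delta\|v_k\|$. Thus $\|v_k\|\le4\delta\|r_k-r_{k-1}\|\le\sigma\|r_k-r_{k-1}\|$, and \eqref{eq:hpe2} holds with $\eta_k=0$.

The Jacobian of $\nabla h$ is symmetric positive semidefinite almost everywhere. Therefore $W(G'(z))\subset\Omega+(\nu-\mu)+[0,\infty)$ almost everywhere. So Assumption~\ref{ass:G} holds with $\kappa=\rho_j=\sigma\nu_j/K\le\sigma\nu/K$ if $j\ge0$, and with $\kappa=0$ if $j=-1$. Theorem~\ref{th:fw}, \eqref{eq:const} and \eqref{eq:res} now give
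\[
 \|v\|\le16\nu\|x'-z^*\|\le16\cdot\frac{\delta}{256}\,\|b\|\le\delta\nu\|x-z^*\| .\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:up}
Under Assumption~\ref{ass:lev}, for $0<\varepsilon\le1/2$,
\[
 \N(\Omega,\varepsilon)\le C^{n+1}\prod_{j=0}^{n-1}\Big(\frac{\rho_{j+1}}{\rho_j}\Big)^{1/p(\theta_j)}\log\frac1\varepsilon .
\]
\end{proposition}

\begin{proof}
The number $Q(\nu)$ of evaluations made by $\mathcal S(\nu,a,x)$ does not depend on $F$, $h$, $a$ or $x$. Let $Q_j:=\sup_{\nu\ge\nu_j}Q(\nu)$, so that $Q_n\le n_0+1$. For $\nu_j\le\nu<\lambda=\nu_{j+1}$ and $p=p(\theta_j)$,
\[
 Q(\nu)\le2Q(16\nu)+4K^2(\lambda/\nu)^{1/p}Q_{j+1}.
\]
If $16\nu\ge\lambda$, then $Q(16\nu)\le Q_{j+1}$. Since $2\cdot16^{-1/p}\le1/2$, induction gives $Q(\nu)\le8K^2(\lambda/\nu)^{1/p}Q_{j+1}$. Hence $Q_j\le8K^2(\nu_{j+1}/\nu_j)^{1/p(\theta_j)}Q_{j+1}$ for $-1\le j<n$. The ratio $\nu_0/\nu_{-1}=K/\sigma$ is an absolute constant, so $Q(\mu)$ is at most $C^{n+1}$ times the product in the statement.

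It remains to show that the point $z$ returned by $\mathcal S(\mu,0,x)$ satisfies
\begin{equation}\label{eq:contr}
 \|z-z^*\|\le\delta\|x-z^*\| ,
\end{equation}
where $z^*$ solves \eqref{eq:prob}. For smooth $h$ this follows from \eqref{eq:acc} and strong monotonicity. In general, apply the smooth case to the Moreau envelope $h_t$ of $h$, and let $t\downarrow0$. We check that both $z$ and $z^*$ pass to the limit.

The output is obtained by a fixed finite sequence of linear combinations, evaluations of $F$ and proximal steps, whose coefficients do not depend on $h$. The maps $\prox_{\tau h_t}$ are nonexpansive and converge pointwise to $\prox_{\tau h}$. So the output for $h_t$ converges to the output for $h$.

Next, $y_t:=z^*-tF(z^*)$ satisfies $\nabla h_t(y_t)=-F(z^*)$. Thus $F(y_t)+\nabla h_t(y_t)\to0$, and strong monotonicity shows that the zero of $F+\nabla h_t$ tends to $z^*$. This proves \eqref{eq:contr}, and $\bigO(\log(1/\varepsilon))$ calls suffice.
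\end{proof}

The lower bound uses the classical chain construction with a resisting oracle \cite{Nes,CDHS}.

\begin{proposition}\label{pr:low}
For every shape, $\N(\Omega,\varepsilon)\ge\gamma^{-1}\log(1/\varepsilon)$. This holds already for $h=0$ and affine $L$-Lipschitz operators.
\end{proposition}

\begin{proof}
Let $\Phi$ be as in Proposition~\ref{pr:green}, and put $\phi_j=0$ for $j<-1$. Let $J=(\phi_{j-i})_{i,j\ge1}$. This Toeplitz operator has the boundary values of $\Phi$ as its symbol, so $\|J\|\le L$. For a unit vector $x$, the number $x^*Jx$ is an average of these boundary values. Hence every leading $m\times m$ section $J_m$ has $W(J_m)\subset\Omega$.

The point $r=\Phi^{-1}(0)$ is real, and $|r|=e^{-\gamma}$. The vector $x=(r^j)_{j\ge1}$ satisfies $Jx=-\phi_{-1}e_1$. Let $x^{(m)}$ solve $J_mx^{(m)}=-\phi_{-1}e_1$, and let $P_m$ be the projection on the first $m$ coordinates. Then $\mu\|x^{(m)}-P_mx\|\le L\|x-P_mx\|$, so $x^{(m)}\to x$.

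Take a deterministic method that makes $k$ evaluations from $z_0=0$, and let $m>k$ and $d=m+k+1$. For a $d\times m$ matrix $U$ with orthonormal columns $u_i$, set
\[
 F(z)=\mu z+U(J_m-\mu I)U^{\top}z+\phi_{-1}u_1 .
\]
This operator is $L$-Lipschitz, belongs to $\mathcal F(\Omega)$, and vanishes at $z^*=Ux^{(m)}$. For $i\le k$, choose $u_i$ after the $i$th query, orthogonal to all queries so far and to $u_1,\dots,u_{i-1}$. Choose the remaining columns orthogonal to all queries and to the output $z$. These choices are consistent: $J_m$ vanishes below its first subdiagonal, so the $i$th answer depends only on $u_1,\dots,u_i$. We obtain
\[
 \frac{\|z-z^*\|}{\|z^*\|}\ge\frac{\|x^{(m)}-P_kx^{(m)}\|}{\|x^{(m)}\|}\longrightarrow e^{-\gamma k}\qquad(m\to\infty).
\]
Accuracy $\varepsilon$ therefore requires $e^{-\gamma k}\le\varepsilon$.
\end{proof}

To compare the two bounds, let $\overline V(\rho):=\max\{V(w)\;|\;|w-\mu|\le\rho\}$. Note that $\gamma\le\overline V(\mu)$.

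\begin{lemma}\label{lm:green}
If $\mu+\rho'e^{i\theta}\in\Omega$, $\theta\in[0,\pi/2]$ and $0<\rho\le\rho'$, then
\[
 \overline V(\rho')\le2,\qquad \overline V(\rho)\le2(\rho/\rho')^{1/p(\theta)}\,\overline V(\rho').
\]
\end{lemma}

\begin{proof}
The segments from $\mu$ to $\mu+\rho'e^{\pm i\theta}$ lie in $\Omega$. Comparison with the Green function of one of them gives $\overline V(\rho')\le\log(3+\sqrt{10})<2$.

These segments cut the disc $|w-\mu|<\rho'$ into one or two sectors, each of opening $\beta\le2(\pi-\theta)=\pi p(\theta)$. In such a sector, the harmonic measure of the arc at $w$ is at most $(4/\pi)\arctan\big((|w-\mu|/\rho')^{\pi/\beta}\big)$, as one sees by mapping the sector onto a half-disc. The function $V$ is subharmonic and vanishes on the straight sides. The maximum principle gives the second inequality.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{th:wedge}:}
The upper bound is Proposition~\ref{pr:up} with $(\rho_0,\rho_1,\rho_2)=(\mu,\bar\ell,L)$ and $(\theta_0,\theta_1)=(\pi/2,\theta)$.

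For the lower bound, write $p=p(\theta)$. We have $\mu+(L-\mu)e^{i\theta}\in\Omega$ and $L-\mu\ge L/2\ge\mu$. If $\ell\le2\mu$, then $\bar\ell\asymp\mu$ and Lemma~\ref{lm:green} gives $\gamma\le8(\mu/L)^{1/p}$. If $\ell>2\mu$, then also $\mu+i\ell/2\in\Omega$. Two applications of the lemma give
\[
 \gamma\le\frac{4\mu}{\ell}\,\overline V(\ell/2)\le\frac{16\mu}{\ell}\Big(\frac\ell L\Big)^{1/p}.
\]
In both cases Proposition~\ref{pr:low} completes the proof. \qed

\medskip
\noindent
{\bf Proof of Theorem \ref{th:all}:}
The lower bound is Proposition~\ref{pr:low}. For the upper bound, let $D:=\max_{w\in\Omega}|w-\mu|$, so that $\mu\le L/2\le D\le L$. Set
\[
 n:=\big\lceil\sqrt{\log(L/\mu)}\,\big\rceil,\qquad t:=(D/\mu)^{1/n},\qquad\rho_j:=\mu t^j,
\]
\[
 \theta_j:=\max\{\arg(w-\mu)\;|\;w\in\Omega,\ |w-\mu|\ge\rho_j\}\in[0,\pi/2]\qquad(0\le j\le n).
\]
The left-hand side of the inequality in Assumption~\ref{ass:lev} equals $|w-\mu|\sin(|\arg(w-\mu)|-\theta_j)$. It is nonpositive if $|w-\mu|\ge\rho_j$, and it is at most $\rho_j$ otherwise. So the assumption holds. With $p_j=p(\theta_j)$, Proposition~\ref{pr:up} gives
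\[
 \N(\Omega,\varepsilon)\le C^{n+1}\,t^{1/p_0+\dots+1/p_{n-1}}\log(1/\varepsilon).
\]
By convexity, $\mu+\rho_je^{i\theta_j}\in\Omega$ for every $j$. Applying Lemma~\ref{lm:green} to consecutive radii, we find
\[
 \gamma\le\overline V(\rho_0)\le2^{n+1}\,t^{-(1/p_1+\dots+1/p_n)} .
\]
Multiplying the last two estimates leaves the exponent $1/p_0-1/p_n\le1/2$. Hence
\[
 \gamma\,\N(\Omega,\varepsilon)\le(2C)^{n+1}\,t^{1/2}\log(1/\varepsilon),
\]
and the result follows since $\log t\le\sqrt{\log(L/\mu)}$. \qed

\appendix

\section{Proof of Theorem \ref{th:fw}}\label{sec:app}

For $x\in\ell^2(\Z;\R^d)$, let $\hat x(\omega)=\sum_kx_ke^{-i\omega k}$. Integrals without limits are taken over $[-\pi,\pi]$ with respect to $d\omega/2\pi$. A \emph{symbol} is a bounded measurable function $A$ on $[-\pi,\pi]$ with $A(-\omega)=\overline{A(\omega)}$. We identify it with the operator $\hat x\mapsto A\hat x$ on $\ell^2$, so that
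\[
 \inner{Ax}{Bx}=\int\re(A\overline B)\,\|\hat x\|^2 .
\]
Let $(\Delta x)_k=x_k-x_{k-1}$. Its symbol satisfies $0.4\,\omega^2\le|\Delta|^2=4\sin^2(\omega/2)\le\omega^2$. Nonlinear maps act on sequences termwise. Finally, let
\[
 \Lambda(\omega):=|\omega|\sin\theta+i\omega\cos\theta\qquad(\omega\in\R).
\]

The first lemma is the substitute for an objective function. When $\theta=\kappa=0$, inequality \eqref{eq:cont} in its proof reduces to the fact that a gradient does no work along a closed curve.

\begin{lemma}\label{lm:iqc}
For every $\theta\in[0,\pi/2]$ there is a symbol $\Pi$ with
\begin{equation}\label{eq:Pi}
 \big|\Pi(\omega)-\Lambda(\omega)-10|\Delta(\omega)|^2\big|\le2\omega^2\qquad(|\omega|\le\pi)
\end{equation}
and the following property. If $H$ satisfies Assumption~\ref{ass:G} and $H(0)=0$, then
\begin{equation}\label{eq:iqc}
 \inner{H(x)}{\Pi x}\ge-2\kappa\int|\omega|\,\|\hat x\|^2\qquad\forall x\in\ell^2(\Z;\R^d).
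\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:basic} and dominated convergence, we may assume that $H$ is smooth: mollify it and subtract the value at $0$. Testing $J=H'(z)$ on the vector $\xi+i\zeta$, we find for all $\xi,\zeta\in\R^d$ that
\begin{equation}\label{eq:point}
 \sin\theta\,\big(\inner{J\xi}{\xi}+\inner{J\zeta}{\zeta}\big)+\cos\theta\,\big(\inner{J\xi}{\zeta}-\inner{J\zeta}{\xi}\big)\ge-\kappa\big(\|\xi\|^2+\|\zeta\|^2\big).
\end{equation}

\emph{Continuous time.} Let $u:\R\to\R^d$ have a smooth Fourier transform with compact support in $\R\setminus\{0\}$. Let $|\partial_s|$ be the Fourier multiplier $|\omega|$, and let $U(s,t)=(e^{-t|\partial_s|}u)(s)$ be the harmonic extension of $u$ to $t>0$. The function $U$ and its derivatives decay rapidly. With $J=H'(U)$, integration by parts over the half-plane gives
\begin{align*}
 \iint\big(\inner{JU_s}{U_s}+\inner{JU_t}{U_t}\big)&=\iint\nabla(H\circ U)\cdot\nabla U=\int_\R\inner{H(u)}{|\partial_s|u}\,ds,\\
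 \iint\big(\inner{JU_s}{U_t}-\inner{JU_t}{U_s}\big)&=\iint\big(\partial_s\inner{H(U)}{U_t}-\partial_t\inner{H(U)}{U_s}\big)=\int_\R\inner{H(u)}{u'}\,ds .
\end{align*}
Likewise, $\iint\|\nabla U\|^2=\int_\R\inner{u}{|\partial_s|u}\,ds$. Integrating \eqref{eq:point} with $(\xi,\zeta)=(U_s,U_t)$, and viewing $\Lambda$ as a Fourier multiplier on $\R$, we obtain
\begin{equation}\label{eq:cont}
 \int_\R\inner{H(u)}{\Lambda u}\,ds\ge-\kappa\int_\R\inner{u}{|\partial_s|u}\,ds .
\end{equation}
Such functions $u$ are dense in the Sobolev space $W^{1,2}(\R;\R^d)$, and both sides are continuous on that space. So \eqref{eq:cont} holds on all of it.

\emph{Discrete time.} Given $x\in\ell^2$, let $X(s)=x_k$ for $s\in[k-\frac12,k+\frac12)$, and put $u=(1+\Lambda)^{-1}X$. Since $|1+\Lambda|^2\ge1+\omega^2$, we have $u\in W^{1,2}$. Also $\Lambda u=X-u$. By monotonicity, $\inner{H(X)}{X-u}\ge\inner{H(u)}{X-u}$ at each point. Hence \eqref{eq:cont} gives
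\begin{equation}\label{eq:step}
 \int_\R\inner{H(X)}{\Lambda(1+\Lambda)^{-1}X}\,ds\ge-\kappa\int_\R\inner{u}{|\partial_s|u}\,ds .
\end{equation}
Both $X$ and $H(X)$ are step functions. Their Fourier transforms are those of the sequences $x$ and $H(x)$ multiplied by $S(\omega)=2\sin(\omega/2)/\omega$. Write $\omega_m=\omega+2\pi m$ and $f=\Lambda/(1+\Lambda)$. By Plancherel's theorem, \eqref{eq:step} implies
\[
 \inner{H(x)}{\Pi_0x}\ge-\kappa\int\sum_{m\in\Z}\frac{S(\omega_m)^2|\omega_m|}{1+\omega_m^2}\,\|\hat x\|^2,\qquad\Pi_0(\omega):=\sum_{m\in\Z}S(\omega_m)^2f(\omega_m).
\]
For $|\omega|\le\pi$ we have $\sum_mS(\omega_m)^2=1$ and $1-S(\omega)^2\le\omega^2/12$. So the sum in the integral is at most $|\omega|+\omega^2/24\le2|\omega|$. Since $|f|\le1$ and $|f-\Lambda|\le\omega^2$, we also have $|\Pi_0-\Lambda|\le\omega^2/6+\omega^2\le2\omega^2$.

Finally, $\inner{H(x)}{|\Delta|^2x}=\inner{\Delta H(x)}{\Delta x}\ge0$ by monotonicity. Thus $\Pi:=\Pi_0+10|\Delta|^2$ has the required properties.
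\end{proof}

The function $\psi$ in \eqref{eq:psi} is analytic near the closed unit disc. From now on $\psi$ also denotes the symbol $\psi(e^{-i\omega})$. It is causal: $(\psi x)_k=\sum_{j\ge0}\psi_jx_{k-j}$. The second lemma says that its phase matches that of $\Pi$.

\begin{lemma}\label{lm:phase}
Let $P:=\Pi+\alpha/18$ and $\varrho(\omega):=\alpha+|\omega|$. For $|\omega|<\pi$:
\begin{itemize}
\item[\emph{(a)}] $\re P\ge\alpha/18$, \ $|\Pi|\lesssim|\omega|$ \ and \ $|\psi|\asymp\varrho^{\,p}$;
\item[\emph{(b)}] $\re(\psi\overline P)\ge(\alpha+\omega^2)|\psi|/30$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first two claims follow from \eqref{eq:Pi}. For the third, with $q=e^{-i\omega}$, the numerator of the fraction in \eqref{eq:psi} has modulus $\asymp\varrho$ and its denominator has modulus $\asymp1$.

(b) By symmetry we may take $0<\omega<\pi$; the case $\omega=0$ is immediate. Let $\tau=\tan(\omega/2)$. The fraction in \eqref{eq:psi} is a positive multiple of $(\alpha+i\tau)/(1+240\,i\tau)$. Therefore
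\[
 \vartheta:=\arg\psi=p\,(\pi/2-\beta),\qquad\beta:=\arctan(\alpha/\tau)+\arctan(240\,\tau).
\]
Here $0<\beta\le\pi/2$, because $240\alpha\le1$. Since $\arg\Lambda=\pi/2-\theta$ and $p\pi/2=\pi-\theta$, we have $\vartheta-\arg\Lambda=\pi/2-p\beta$. By \eqref{eq:Pi},
\begin{equation}\label{eq:ph}
 \frac{\re(\psi\overline P)}{|\psi|}\ge\omega\sin(p\beta)+\Big(\frac\alpha{18}+10|\Delta|^2\Big)\cos\vartheta-2\omega^2 .
\end{equation}

If $\beta\ge3\pi/8$, then $0\le\vartheta\le\pi/4$ and $\sin(p\beta)\ge0$. The right-hand side of \eqref{eq:ph} is then at least $0.7(\alpha/18+4\omega^2)-2\omega^2\ge(\alpha+\omega^2)/30$.

If $\beta<3\pi/8$, then $\beta\le p\beta\le3\pi/4$, so $\sin(p\beta)\ge0.7\sin\beta$. Each of the two numbers $y\in\{\alpha/\tau,240\tau\}$ is below $\tan(3\pi/8)<2.5$, and so $\sin\beta\ge y/\sqrt{1+y^2}\ge y/3$. In particular $\tau<1$, which gives $\tau\le\omega\le2\tau$. Thus
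\[
 \omega\sin(p\beta)\ge\frac{0.7}{6}\,\omega\Big(\frac\alpha\tau+240\tau\Big)\ge\frac{\alpha+120\,\omega^2}{9}.
\]
The other terms in \eqref{eq:ph} add up to at least $-\alpha/18-12\omega^2$. The total is at least $\alpha/18+\omega^2$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{th:fw}:}
Replacing $G$ by $\lambda^{-1}G(z_0+\cdot)$, we may assume that $z_0=0$ and $\lambda=1$. Then
\[
 \alpha^p=\nu/K,\qquad\kappa\le\sigma\alpha^p,\qquad\alpha N\ge K .
\]
Let $H:=G-b$ and $R:=\|b\|/\nu$. All implied constants below are independent of $\sigma$ and $K$.

\emph{The reference path.} Define $v_k$ by $H(v_k)=-\chi_kb$. Then $v_k=0$ unless $0<k<3N$, and $v_k=z^*$ for $N\le k\le2N$. Since $H^{-1}$ is $\nu^{-1}$-Lipschitz and $\|\Delta\chi\|^2=2/N$,
\begin{equation}\label{eq:v}
 \|v\|^2\le3NR^2,\qquad\|\Delta v\|^2\le2R^2/N .
\end{equation}

\emph{Extension of the run.} Set $\tz_k=0$ for $k\le0$. We choose $\tz_k$ for $k>2N$ so that $\tz\in\ell^2$ and
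\[
 y:=P\tz-\frac\alpha{18}v=\Pi\tz+\frac\alpha{18}(\tz-v)\quad\text{vanishes for all }k>2N .
\]
This is possible by the Lax--Milgram lemma, because Lemma~\ref{lm:phase}(a) makes $P$ bounded and coercive on the sequences supported in $k>2N$. Let $e_k=\tz_k-z_k$ for $1\le k\le2N$, let $e_k=0$ otherwise, and extend $z$ to $\Z$ by $z:=\tz-e$.

By \eqref{eq:psi} and summation by parts, \eqref{eq:hpe1} reads
\begin{equation}\label{eq:loop}
 r_k=-(\psi z)_k=H(\tz_k)+\chi_kb\qquad(1\le k\le2N).
\end{equation}
The second equality also holds for $k\le0$, where both sides vanish. Summing \eqref{eq:hpe2} and using $\eta_{2N}\ge\eta_0=0$, we get
\begin{equation}\label{eq:e}
 \|e\|\le\sigma\|\Delta\psi z\| .
\end{equation}

\emph{The main inequality.} Since $y$ vanishes for $k>2N$, \eqref{eq:loop} gives $\inner{H(\tz)+\chi b}{y}=-\inner{\psi z}{y}$. As $\chi b=-H(v)$, the left-hand side equals
\[
 \inner{H(\tz)}{\Pi\tz}+\inner{\chi b}{\Pi\tz}+\frac\alpha{18}\inner{H(\tz)-H(v)}{\tz-v}.
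\]
On the right-hand side, $y=Pz+Pe-\alpha v/18$. Lemma~\ref{lm:iqc} and strong monotonicity therefore yield
\begin{equation}\label{eq:key}
 \frac{\alpha\nu}{18}\|\tz-v\|^2+\inner{\psi z}{Pz}\le|\inner{\psi z}{Pe}|+2\kappa\int|\omega|\,\|\hat{\tz}\|^2+\frac\alpha{18}|\inner{\psi z}{v}|+|\inner{\chi b}{\Pi\tz}| .
\end{equation}
Define
\[
 X:=\alpha\nu\|\tz-v\|^2,\qquad E:=\int(\alpha+\omega^2)\varrho^{\,p}\|\hat z\|^2,\qquad B:=\frac{\alpha\nu NR^2}{K}=\alpha^{p+1}NR^2 .
\]
By Lemma~\ref{lm:phase}, the left-hand side of \eqref{eq:key} is at least $c(X+E)$. We bound the four terms on the right in turn.

(i) Both $|\Delta\psi|^2$ and $|P\psi|^2$ are $\lesssim\varrho^{\,2+2p}\lesssim(\alpha+\omega^2)\varrho^{\,p}$. With \eqref{eq:e}, this gives $\|e\|\lesssim\sigma\sqrt E$ and
\[
 |\inner{\psi z}{Pe}|\le\|\overline P\psi z\|\,\|e\|\lesssim\sigma E .
\]

(ii) Since $\varrho\ge\alpha$ and $p\ge1$, we have $|\omega|\le\varrho\le\alpha^{1-p}\varrho^{\,p}$. Hence
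\[
 \kappa\int|\omega|\,\|\hat{\tz}\|^2\lesssim\sigma\alpha^p\Big(\int|\omega|\,\|\hat z\|^2+\|e\|^2\Big)\lesssim\sigma\alpha^p(\alpha^{-p}E+E)\lesssim\sigma E .
\]

(iii) Since $p\le2$, we have $\varrho^{\,p}\le\alpha^{p-2}\varrho^2$. By \eqref{eq:v} and $\alpha N\ge1$,
\[
 \alpha\int\varrho^{\,p}\|\hat v\|^2\lesssim\alpha^{p-1}\big(\alpha^2NR^2+R^2/N\big)\lesssim B .
\]
The Cauchy--Schwarz inequality then gives $\alpha|\inner{\psi z}{v}|\lesssim\alpha\int\varrho^{\,p}\|\hat z\|\,\|\hat v\|\lesssim\sqrt{EB}$.

(iv) Since $|\Pi|\lesssim|\Delta|$, and $\nu R^2\le B$ because $\alpha N\ge K$,
\[
 |\inner{\chi b}{\Pi\tz}|\lesssim\|\Delta\chi\|\,\|b\|\,\|\tz\|\lesssim\frac{\nu R}{\sqrt N}\big(\|\tz-v\|+\sqrt NR\big)\lesssim\sqrt{XB}+B .
\]

\emph{Conclusion.} We have shown that $X+E\le C\big(\sigma E+\sqrt{EB}+\sqrt{XB}+B\big)$ with an absolute constant $C\ge1$. The quantities $X$ and $E$ are finite, because $z,\tz,v\in\ell^2$. Fix $\sigma=1/(2C)$. Young's inequality gives $X\lesssim B$, that is, $\|\tz-v\|^2\lesssim NR^2/K$. Finally, by convexity,
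\[
 \|\tz^a-z^*\|^2\le\frac1N\sum_{k=N+1}^{2N}\|\tz_k-v_k\|^2\lesssim\frac{R^2}{K},
\]
which is the assertion. \qed

\end{document}
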